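\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exs}[equation]{Examples}

\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Lat}{\mathcal L}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\arr}[1]{\xrightarrow{\,#1\,}}
\newcommand{\step}[2]{\bigbreak\noindent\textbf{Step #1.}\ \ \textit{#2}\medbreak}

\begin{document}

\title[LEVEL 1 ADJOINT CRYSTALS]
{A SHORT PROOF OF PERFECTNESS \\ FOR THE LEVEL 1 ADJOINT CRYSTALS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Benkart, Frenkel, Kang, and Lee
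that $\B=\B(\theta)\sqcup\B(0)$ is a level 1 perfect crystal for every
affine Lie algebra. We define the underlying module by formulas that
treat all nodes of the affine diagram alike, and we check its relations
by comparing lengths of weights. The connectedness of $\B\ot\B$ is
obtained without decomposing it.
\end{abstract}

\maketitle

\section{Introduction}

Perfect crystals grew out of the study of vertex models at $q=0$. A
perfect crystal is a finite colored graph whose semi-infinite tensor
powers realize the crystals of all integrable irreducible highest weight
modules of a given level \cite{KMN1}. The first families were found one
classical type at a time \cite{KMN2}. Benkart, Frenkel, Kang, and Lee
\cite{BFKL} then discovered a single graph that serves at level 1 in all
affine types. It has the form
\begin{equation}\label{eq:union}
\B=\B(\theta)\sqcup\B(0),
\end{equation}
where $\B(\theta)$ is the crystal of the adjoint or little adjoint module
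of a simple Lie algebra $\g$ (of the vector module in type
A$_{2n}^{(2)}$). This \emph{adjoint crystal} has since been extended to
higher levels in several types \cite{Ko}, and it underlies the Young wall
model in type E$_8^{(1)}$ \cite{La}.

\medskip
Although the graph is uniform, the proof of perfectness in \cite{BFKL}
leaves the relations of the module to a case-by-case check. It approaches
the connectedness of $\B\ot\B$ through a list of maximal vectors. There
are general existence results for crystal bases of level zero modules
\cite{Kas}, but they rest on extremal weight modules and global bases.

\medskip
In this paper, we prove the theorem (Theorem \ref{thm:main}) from
textbook facts about finite root systems and $U_q(\mathfrak{sl}_2)$. We
regard the vertex of $\B(0)$ as a zero weight vector $y_0$ attached to
the node $0$, so that one formula defines all the generators, including
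$e_0$ and $f_0$. The only relation needing real work is $e_if_j=f_je_i$
for $i\neq j$. It concerns a parallelogram of weights, and away from the
origin it follows from either the Cauchy--Schwarz inequality or the
parallelogram law. A short estimate shows that every vertex of nonzero
weight has level at least 2, which identifies the minimal vertices.
Finally, any element of $\B\ot\B$ can be raised to $y_0\ot y_0$ one
factor at a time.

\medskip
Several ingredients come from earlier work. Our matrix coefficients are
those of Lusztig \cite{L1,L2} for the quantum adjoint module of finite
type, with one change in type A$_1^{(1)}$; see also
\cite[Chap.~5A]{J}, which includes the little adjoint module. The closest
argument to our Step 2 is Geck's verification of Lusztig's formulas in
finite type at $q=1$ \cite[\S\S2--3]{G}. The involution $\omega$ and the
computation in Case 1 appear there, while Cases 2 and 3 replace his
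analysis of root strings. That the Serre relations come for free is known
from \cite{KMPY}, and we include the usual proof. Moving one tensor
factor by powers of $\tilde e_i$ is a standard device; compare the
treatment of simple crystals in \cite{AK}. None of these results is
assumed below.

\medskip
Section 2 fixes notation and recalls the axioms for a perfect crystal.
Section 3 describes $\B$, constructs the module, and establishes every
axiom but one. The remaining axiom, the connectedness of $\B\ot\B$, is
proved in Section 4.

\section{Background on Perfect Crystals}

Let $\widehat\g$ be an affine Lie algebra with Cartan matrix
$(a_{i,j})_{i,j\in\I}$, where $\I=\{0,1,\dots,n\}$ is labelled as in
\cite{K}. Let $h_i$, $\alpha_i$, and $\Lambda_i$ be its simple coroots,
simple roots, and fundamental weights, so that
$\la h_i,\alpha_j\ra=a_{i,j}$. Write
\[
c=\sum_{i\in\I}c_ih_i,\qquad \delta=\sum_{i\in\I}d_i\alpha_i
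\]
for the canonical central element and the null root. The $c_i$ and $d_i$
are positive integers, and $c_0=1$. We have $d_0=1$ except in type
A$_{2n}^{(2)}$, where $d_0=2$ and $c_i=2$ for all $i\ne0$. Fix positive
integers $s_i$ with $s_ia_{i,j}=s_ja_{j,i}$.

All weights will be classical, that is, elements of
$\bar P=\bigoplus_i\mathbb Z\Lambda_i$. Thus $\delta=0$, and the
$\alpha_i$ span an $n$-dimensional Euclidean space with
$(\alpha_i,\alpha_j)=s_ia_{i,j}$. Put $\gamma^\vee=2\gamma/|\gamma|^2$.
On this space $c$ vanishes and
$\la h_i,\gamma\ra=(\alpha_i^\vee,\gamma)$, and we let $r_i$ be the
reflection in $\alpha_i$. The roots $\alpha_1,\dots,\alpha_n$ form a base
of the root system $\Phi$ of a finite-dimensional simple Lie algebra
$\g$. Setting $\theta=-\alpha_0$, we have
\begin{equation}\label{eq:theta}
\theta=\frac1{d_0}\sum_{i\ne0}d_i\alpha_i,\qquad
\theta^\vee=\sum_{i\neq0}c_i\alpha_i^\vee .
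\end{equation}

Let $q_i=q^{s_i}$ and $[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$. The
\emph{quantum affine algebra} $U_q'(\widehat\g)$ is generated over
$\mathbb C(q)$ by $e_i$, $f_i$, and commuting invertible elements $K_i$
($i\in\I$), subject to
\begin{gather}
K_ie_jK_i^{-1}=q_i^{a_{i,j}}e_j,\qquad
K_if_jK_i^{-1}=q_i^{-a_{i,j}}f_j,\label{eq:K}\\
e_if_j-f_je_i=\delta_{i,j}\,\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
\label{eq:comm}\\
\sum_{k=0}^{m}(-1)^k\begin{bmatrix}m\\k\end{bmatrix}_{q_i}
e_i^{m-k}e_je_i^k=0\qquad(i\ne j,\ m=1-a_{i,j}),\label{eq:serre}
\end{gather}
and to \eqref{eq:serre} with $f$ in place of $e$.

For each $i$, a finite-dimensional weight module $V$ has a weight basis
made up of strings $u,f_iu,f_i^{(2)}u,\dots,f_i^{(m)}u$, where
$e_iu=0=f_i^{m+1}u$ and $f_i^{(k)}=f_i^k/[k]_i!$. The \emph{Kashiwara
operators} $\tilde e_i$ and $\tilde f_i$ are the linear maps that move
one step backward and forward along these strings. Let $\mathbb A_0$ be
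the ring of rational functions regular at $q=0$. A \emph{crystal base} of
$V$ consists of a weight-graded $\mathbb A_0$-lattice $\Lat$ stable under
these operators and a weight basis $\B$ of $\Lat/q\Lat$ with the
following properties: the operators map $\B$ into $\B\cup\{0\}$, and
$\tilde f_ib=b'$ is equivalent to $b=\tilde e_ib'$ for $b,b'\in\B$. In
that situation the \emph{crystal graph} has an arrow $b\arr{i}b'$.

Let $\varepsilon_i(b)$ and $\varphi_i(b)$ count the vertices before and
after $b$ on its $i$-string, and put
$\varepsilon(b)=\sum_i\varepsilon_i(b)\Lambda_i$ and
$\varphi(b)=\sum_i\varphi_i(b)\Lambda_i$. The tensor product rule reads
\begin{equation}\label{eq:tensor}
\tilde e_i(b\ot b')=
\begin{cases}
\tilde e_ib\ot b'&\text{if }\varphi_i(b)\ge\varepsilon_i(b'),\\
b\ot\tilde e_ib'&\text{if }\varphi_i(b)<\varepsilon_i(b').
\end{cases}
\end{equation}

\begin{defn}[{\cite[Defn.~10.5.1]{HK}}]\label{defn:pc}
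A crystal $\B$ is \emph{perfect of level $\ell$} if
\begin{itemize}
\item[(1)] it is the crystal graph of a finite-dimensional
$U_q'(\widehat\g)$-module with a crystal base;
\item[(2)] $\B\ot\B$ is connected;
\item[(3)] some weight $\lambda_0$ occurs exactly once in $\B$, and
$\wt(\B)\subset\lambda_0-\frac1{d_0}\sum_{i\ne0}\mathbb Z_{\ge0}\alpha_i$;
\item[(4)] $\la c,\varepsilon(b)\ra\ge\ell$ for all $b\in\B$;
\item[(5)] for each dominant $\lambda\in\bar P$ with
$\la c,\lambda\ra=\ell$, exactly one $b^\lambda\in\B$ has
$\varepsilon(b^\lambda)=\lambda$, and exactly one $b_\lambda\in\B$ has
$\varphi(b_\lambda)=\lambda$.
\end{itemize}
\end{defn}

The wording of (1) in \cite{BFKL} allows the $0$-arrows to be
disregarded. We prove (1) with the $0$-arrows included.

\section{A Uniform Proof of Perfectness}

Let $R$ be the set of nonzero weights of the irreducible $\g$-module of
highest weight $\theta$, and let $R_0=R\cup\{0\}$. There are three
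possibilities.
\begin{itemize}
\item If $\widehat\g$ is untwisted, then $\theta$ is the highest root and
$R=\Phi$.
\item If $\widehat\g$ is twisted and not of type A$_{2n}^{(2)}$, then
$\theta$ is the highest short root and $R$ is the set of short roots.
\item If $\widehat\g$ is of type A$_{2n}^{(2)}$, then $\Phi$ is of type
C$_n$. In the usual coordinates, $\theta=\epsilon_1$ and
$R=\{\pm\epsilon_1,\dots,\pm\epsilon_n\}$.
\end{itemize}
We need the following properties of $R$.
\begin{itemize}
\item[(R1)] Each $\beta\in R$ has $|\beta|\le|\theta|$, and its multiples
in $R$ are exactly $\pm\beta$. Also, $\alpha_i\in R$ if and only if
$|\alpha_i|\le|\theta|$. If some $\alpha_i$ or some element of $R$ is
shorter than $\theta$, then $R=\Phi$.
\item[(R2)] For $i\in\I$ and $\beta\in R_0$, the string
$(\beta+\mathbb Z\alpha_i)\cap R_0$ is unbroken and is reversed by $r_i$.
\item[(R3)] If $\beta\in R\setminus\{\theta\}$, then
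$\beta+\alpha_i\in R_0$ for some $i\ne0$. For every $\beta\in R$, we have
$\theta-\beta\in\sum_{i\ne0}\mathbb Z_{\ge0}\alpha_i$.
\item[(R4)] If $i\ne j$, then $\alpha_i-\alpha_j\notin R_0$.
\end{itemize}
Property (R1) is visible from the list. Properties (R2) and (R3) are
clear in type A$_{2n}^{(2)}$. In the other types $\alpha_0\in\Phi$, and
they are standard facts about the weights of an irreducible module
\cite[\S\S20.2, 21.3]{H}. For (R4), note that
$|\alpha_i-\alpha_j|^2\ge|\alpha_i|^2+|\alpha_j|^2$. This exceeds
$|\theta|^2$ unless both roots are shorter than $\theta$. In that case
they are simple roots of $\Phi=R$, and their difference is not a root.

\medskip
Let $\J=\{j\in\I\mid\alpha_j\in R\}$, and note that $0\in\J$. Define
\[
\B=\{x_\beta\mid\beta\in R\}\sqcup\{y_j\mid j\in\J\},\qquad
\wt x_\beta=\beta,\quad\wt y_j=0,
\]
with the arrows
\begin{equation}\label{eq:arrows}
\begin{array}{ll}
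x_\beta\arr{i}x_{\beta-\alpha_i}
&\qquad(i\in\I,\ \ \beta,\,\beta-\alpha_i\in R),\\[4pt]
x_{\alpha_j}\arr{j}y_j\arr{j}x_{-\alpha_j}&\qquad(j\in\J).
\end{array}
\end{equation}
This is the graph \eqref{eq:union} of \cite[\S3]{BFKL}, where $y_0$ is
denoted by $\emptyset$. Until Step 3, the symbols $\tilde e_i$,
$\tilde f_i$, $\varepsilon_i$, $\varphi_i$ refer to this graph. The weight
map identifies the $i$-string of $x_\beta$ with the $\alpha_i$-string of
$\beta$ in $R_0$. Hence, by (R2),
\begin{equation}\label{eq:stats}
\varphi_i(b)-\varepsilon_i(b)=\la h_i,\wt b\ra\quad(b\in\B),\qquad
\varepsilon(y_j)=\varphi(y_j)=\Lambda_j .
\end{equation}

\begin{thm}[\cite{BFKL}]\label{thm:main}
For every affine Lie algebra $\widehat\g$, the graph $\B$ defined by
\eqref{eq:arrows} is a level 1 perfect crystal for $U_q'(\widehat\g)$.
\end{thm}

\begin{exs}
(1) In type A$_1^{(1)}$, we have $\J=\{0,1\}$, and $\B$ is the cycle
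\[
x_\theta\arr1y_1\arr1x_{-\theta}\arr0y_0\arr0x_\theta .
\]
(2) In type A$_{2n}^{(2)}$, we have $\J=\{0\}$, and $\B$ is the cycle
\[
x_{\epsilon_1}\arr1\cdots\arr{n-1}x_{\epsilon_n}\arr{n}
x_{-\epsilon_n}\arr{n-1}\cdots\arr1x_{-\epsilon_1}\arr0y_0\arr0
x_{\epsilon_1}.
\]
\end{exs}

\medskip
\noindent\textit{Proof of Theorem \ref{thm:main}.}
Let $V$ be the $\mathbb C(q)$-vector space with basis $\B$, and let
$\Lat$ be the $\mathbb A_0$-span of $\B$. Put
$K_ib=q_i^{\la h_i,\wt b\ra}b$. For $b=x_\beta$ or $b=y_i$, define
\begin{equation}\label{eq:action}
e_ib=[\varphi_i(b)+1]_i\,\tilde e_ib,\qquad
f_ib=[\varepsilon_i(b)+1]_i\,\tilde f_ib .
\end{equation}
For $j\in\J\setminus\{i\}$, define
\begin{equation}\label{eq:kappa}
e_iy_j=\kappa_{i,j}\,x_{\alpha_i},\qquad
f_iy_j=\kappa_{i,j}\,x_{-\alpha_i},
\end{equation}
where $\kappa_{i,j}=[-a_{j,i}]_j$ if both $\alpha_i$ and
$\alpha_i+\alpha_j$ lie in $R$. Otherwise $\kappa_{i,j}=0$, and terms
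with this coefficient are read as $0$.

The operators $e_i$ and $f_i$ shift weights by $\alpha_i$ and
$-\alpha_i$, so \eqref{eq:K} holds. The linear involution $\omega$ with
$\omega x_\beta=x_{-\beta}$ and $\omega y_j=y_j$ reverses all arrows, and
therefore $\omega e_i\omega=f_i$.

\step{1}{For each $i\in\I$, relation \eqref{eq:comm} holds with $j=i$.
The Kashiwara operators for $i$ preserve $\Lat$ and induce the $i$-arrows
of \eqref{eq:arrows} on $\Lat/q\Lat$.}

On an $i$-string $b_0\arr{i}\cdots\arr{i}b_m$ that contains some
$x_\beta$, our formulas read
\[
f_ib_k=[k+1]_i\,b_{k+1},\qquad e_ib_k=[m-k+1]_i\,b_{k-1},\qquad
K_ib_k=q_i^{m-2k}b_k ,
\]
with $b_{-1}=b_{m+1}=0$. This is the standard
$U_{q_i}(\mathfrak{sl}_2)$-module, with $b_k=f_i^{(k)}b_0$. The remaining
vertices are the $y_j$ with $j\ne i$. Replace each of them by
\[
z_j=y_j-\frac{\kappa_{i,j}}{[2]_i}\,y_i ,
\]
which is killed by $e_i$ and $f_i$. The result is a basis of $V$ made up
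of standard strings, and this proves the relation.

For the second assertion, it suffices to show that $z_j\in y_j+q\Lat$.
Suppose $\kappa_{i,j}\ne0$. Then $\alpha_i,\alpha_j\in R$ and
$\alpha_i\ne\pm\alpha_j$, so these roots are not proportional and
$0<a_{i,j}a_{j,i}<4$. One of $a_{i,j},a_{j,i}$ is therefore $-1$, and
$s_ja_{j,i}=s_ia_{i,j}$ equals $-s_i$ or $-s_j$. Since $[m]_j$ has order
$(1-m)s_j$ at $q=0$, the order of $\kappa_{i,j}/[2]_i$ is
$s_i+s_j+s_ja_{j,i}>0$.

\step{2}{If $i\ne j$, then $e_if_j=f_je_i$.}

Both sides send weight $\beta$ to weight
$\beta'=\beta+\alpha_i-\alpha_j$. By (R4), they vanish unless
$\beta,\beta'\in R$, so we assume this and apply them to $x_\beta$. The
two routes from $\beta$ to $\beta'$ pass through
\[
\mu=\beta+\alpha_i=\beta'+\alpha_j\qquad\text{and}\qquad
\nu=\beta-\alpha_j=\beta'-\alpha_i .
\]
Applying $\omega$ replaces $(i,j,\beta,\mu,\nu)$ by
$(j,i,-\beta,-\nu,-\mu)$, so the following three cases suffice.

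\medskip
\noindent(Case 1: $\nu=0$.) \ Here $\beta=\alpha_j$ and
$\beta'=\alpha_i$, and
$e_if_jx_{\alpha_j}=e_iy_j=\kappa_{i,j}x_{\alpha_i}$. If $\mu\notin R$,
then $\kappa_{i,j}=0$. Also $f_je_ix_{\alpha_j}=0$, because either
$e_ix_{\alpha_j}=0$, or $\mu=0$ and $f_jy_i=0$ by \eqref{eq:kappa}.
Suppose $\mu\in R$. By (R4),
$\varphi_i(x_{\alpha_j})=\varphi_j(x_{\alpha_i})=0$, and so
$\varepsilon_j(x_{\alpha_i})=-a_{j,i}$. Hence
\[
f_je_ix_{\alpha_j}=f_jx_\mu=[\varepsilon_j(x_{\alpha_i})]_j\,x_{\alpha_i}
=\kappa_{i,j}\,x_{\alpha_i}.
\]

\medskip
\noindent(Case 2: $\mu,\nu\ne0$ and $|\alpha_j|\ge|\theta|$.) \ By the
Cauchy--Schwarz inequality, the integer $\la h_j,\gamma\ra$ is $0$ or
$\pm1$ for all $\gamma\in R_0\setminus\{\pm\alpha_j\}$. As
$\beta\ne\alpha_j$ and $\beta'\ne-\alpha_j$, we get
\[
2\ \ge\ \la h_j,\beta\ra-\la h_j,\beta'\ra\ =\ 2-a_{j,i}\ \ge\ 2 .
\]
Thus $a_{j,i}=0$, $\la h_j,\beta\ra=1$, and $\la h_j,\beta'\ra=-1$. It
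follows that $\nu=r_j\beta$ and $\mu=r_j\beta'$ lie in $R$. Both $\beta$
and $\mu$ pair with $h_j$ to $1$, and no element of $R_0$ pairs to $3$.
So $f_jx_\beta=x_\nu$ and $f_jx_\mu=x_{\beta'}$. Finally, $r_j$ preserves
$R_0$, fixes $\alpha_i$, and sends $\beta$ to $\nu$, so
$\varphi_i(x_\beta)=\varphi_i(x_\nu)$. Both products therefore send
$x_\beta$ to $[\varphi_i(x_\beta)+1]_i\,x_{\beta'}$.

\medskip
\noindent(Case 3: $\mu,\nu\ne0$ and $|\alpha_i|,|\alpha_j|<|\theta|$.) \
Now $R=\Phi$ and $q_i=q_j$. As $\Phi$ has two short simple roots, it is
not of type G$_2$. Rescale the form so that roots have squared length $2$
or $4$; the root lattice is then even. Since $\beta'-\beta\notin R_0$, we
have $(\beta,\beta')\le0$. Using $\mu+\nu=\beta+\beta'$ and
$\mu-\nu=\alpha_i+\alpha_j$, the parallelogram law gives
\begin{align*}
2|\mu|^2+2|\nu|^2&=|\beta+\beta'|^2+|\alpha_i+\alpha_j|^2\\
&\le|\beta'-\beta|^2+|\alpha_i+\alpha_j|^2
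=|\alpha_i-\alpha_j|^2+|\alpha_i+\alpha_j|^2=8 .
\end{align*}
Hence $|\mu|^2=|\nu|^2=2\le|\beta|^2$. This forces
$(\beta,\alpha_i)<0<(\beta,\alpha_j)$, so $\mu$ and $\nu$ are short
roots.

Consider a step from a root $\gamma$ to a root $\gamma+\sigma$, where
$\sigma$ is $\alpha_i$ or $-\alpha_j$. We claim that its coefficient in
\eqref{eq:action} is $[2]_i$ if $|\gamma+\sigma|>|\gamma|$, and is $1$
otherwise. The string containing the step avoids $0$, since the string
through $0$ is $-\sigma,0,\sigma$. By the identity
$|\gamma-\sigma|^2+|\gamma+\sigma|^2=2|\gamma|^2+4$, any three
consecutive terms have squared lengths $4,2,4$. So at most one term
precedes $\gamma$, and if one does, then $|\gamma+\sigma|>|\gamma|$.
Conversely, this inequality gives $(\gamma,\sigma)=0$, and reflecting
$\gamma+\sigma$ shows that $\gamma-\sigma$ is a root. The claim follows.

Because $\mu$ and $\nu$ are short, both products send $x_\beta$ to
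$[2]_i\,x_{\beta'}$ if $\beta'$ is long, and to $x_{\beta'}$ if $\beta'$
is short.

\step{3}{The space $V$ is a $U_q'(\widehat\g)$-module, and $(\Lat,\B)$ is
a crystal base with graph \eqref{eq:arrows}.}

Only the Serre relations remain. By Step 1, $V$ is a
$U_{q_i}(\mathfrak{sl}_2)$-module. Hence so is $\operatorname{End}V$,
under the adjoint action \cite[4.18]{J}
\[
E(T)=e_iT-K_iTK_i^{-1}e_i,\quad F(T)=(f_iT-Tf_i)K_i,\quad
K(T)=K_iTK_i^{-1}.
\]
For $j\ne i$, Step 2 gives $F(e_j)=0$, and $K(e_j)=q_i^{a_{i,j}}e_j$.
Thus $e_j$ is a lowest weight vector of weight $a_{i,j}$ in a
finite-dimensional module, and $E^{1-a_{i,j}}(e_j)=0$. By the
$q$-binomial theorem, this is \eqref{eq:serre}. Conjugation by $\omega$
gives the relations for the $f_i$. The assertion about the crystal base
is contained in Step 1, so axiom (1) holds.

\step{4}{Axiom {\rm(3)} holds with $\lambda_0=\theta$.}

The only vertex of weight $\theta$ is $x_\theta$. The required inclusion
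is (R3) for the nonzero weights and \eqref{eq:theta} for the weight $0$.

\step{5}{For every $\beta\in R$, we have
$\la c,\varepsilon(x_\beta)\ra=\la c,\varphi(x_\beta)\ra\ge2$.}

The equality follows from \eqref{eq:stats} and $\la c,\beta\ra=0$. Since
$\varepsilon(x_{-\beta})=\varphi(x_\beta)$, we may assume that $\beta$ is
positive. Write $\beta^\vee=\sum_{i\ne0}m_i\alpha_i^\vee$ with
$m_i\ge0$. If $m_i\le c_i$ for all $i\neq0$, then
\begin{equation}\label{eq:two}
2=(\beta^\vee,\beta)=\sum_{i\ne0}m_i\la h_i,\beta\ra
\le\sum_{i\ne0}m_i\varphi_i(x_\beta)\le\la c,\varphi(x_\beta)\ra .
\end{equation}
This applies when $|\beta|=|\theta|$, by \eqref{eq:theta} and (R3),
because then $\theta^\vee-\beta^\vee=2(\theta-\beta)/|\theta|^2$.

Otherwise $R=\Phi$ has two root lengths and $\beta$ is short. The support
$S$ of $\beta$ is a connected part of the Dynkin diagram of $\g$, and
that diagram is a path. If all nodes of $S$ are short, then $S$ is of
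type A. So $m_i\le1$ for all $i$, and \eqref{eq:two} applies again. If
$S$ has a long node, then the highest root of the subsystem generated by
$S$ is long, and so differs from $\beta$. Hence
$\varepsilon_k(x_\beta)\ge1$ for some $k\in S$. The affine diagram is
connected and $0\notin S$, so some $i\in\I\setminus S$ is adjacent to
$S$. Then $\la h_i,\beta\ra<0$, and $\varepsilon_i(x_\beta)\ge1$ as well.

\step{6}{Axioms {\rm(4)} and {\rm(5)} hold with $\ell=1$.}

Axiom (4) follows from Step 5 and \eqref{eq:stats}. A dominant weight of
level 1 is some $\Lambda_i$ with $c_i=1$, and we claim that $i\in\J$. In
type A$_{2n}^{(2)}$, necessarily $i=0$. In the other types, comparing the
two formulas in \eqref{eq:theta} gives $c_i=d_i|\alpha_i|^2/|\theta|^2$.
So $|\alpha_i|\le|\theta|$, and $i\in\J$ by (R1). We may therefore take
$b^{\Lambda_i}=b_{\Lambda_i}=y_i$. Both are unique, since
\eqref{eq:stats} excludes the other $y_j$ and Step 5 excludes every
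$x_\beta$.

\medskip
This leaves axiom (2), which is proved in the next section.

\begin{rem}
The terms \eqref{eq:kappa} vanish in the crystal limit and are not
displayed in the arXiv version of \cite{BFKL}, but the module needs them.
In type A$_2^{(1)}$, for instance, relation \eqref{eq:comm} forces
$e_1y_2=f_2e_1x_{\alpha_2}=x_{\alpha_1}$. The condition
$\alpha_i+\alpha_j\in R$ alters Lusztig's coefficient only in type
A$_1^{(1)}$, where the value $[2]_j$ would violate the congruence in
Step 1.
\end{rem}

\section{Connectedness of $\B\ot\B$}

By (R3) and \eqref{eq:arrows}, every vertex other than $x_\theta$ and
$y_0$ receives an arrow of nonzero color. No such arrow meets $y_0$, and
the operators $\tilde e_i$ with $i\ne0$ increase the weight. So these
operators raise each $b\ne y_0$ to $x_\theta$. Moreover,
$\tilde e_0x_\theta=y_0$. We use this to raise an arbitrary element
$b\ot b'$ to $y_0\ot y_0$.

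Suppose that $\tilde e_ib\ne0$. By \eqref{eq:tensor}, repeated
application of $\tilde e_i$ to $b\ot b'$ raises the second factor as long
as its $\varepsilon_i$ exceeds $\varphi_i(b)$, and then it raises the
first factor. Thus $b\ot b'$ is connected to an element whose first
factor is $\tilde e_ib$. Following a path from $b$ up to $y_0$, we reach
an element $y_0\ot b''$.

If $b''=y_0$, we are done. Otherwise, since $\varphi_i(y_0)=0$ for
$i\ne0$, the operators that raise $b''$ to $x_\theta$ also raise
$y_0\ot b''$ to $y_0\ot x_\theta$. Finally,
$\varphi_0(y_0)=1<2=\varepsilon_0(x_\theta)$, so
\[
\tilde e_0(y_0\ot x_\theta)=y_0\ot y_0 .
\]
Hence $\B\ot\B$ is connected, and Theorem \ref{thm:main} is proved.\qed

\begin{rem}
The argument needs no knowledge of the maximal vectors of $\B\ot\B$,
whose description depends on the type. For example, in type C$_2^{(1)}$,
where $\theta=2\alpha_1+\alpha_2$, the vector $x_\theta\ot x_{\alpha_2}$
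is maximal. Since $\theta-\alpha_2\notin R$, it is not among those listed
in Section 4 of the arXiv version of \cite{BFKL}.
\end{rem}

\begin{thebibliography}{KMPY}

\bibitem[AK]{AK} T.~Akasaka and M.~Kashiwara, \emph{Finite-dimensional
representations of quantum affine algebras}, Publ. Res. Inst. Math. Sci.
\textbf{33} (1997), 839--867.

\bibitem[BFKL]{BFKL} G.~Benkart, I.~Frenkel, S.-J.~Kang, and H.~Lee,
\emph{Level 1 perfect crystals and path realizations of basic
representations at $q=0$}, Int. Math. Res. Not. (2006);
arXiv:math/0507114.

\bibitem[G]{G} M.~Geck, \emph{On the construction of semisimple Lie
algebras and Chevalley groups}, Proc. Amer. Math. Soc. \textbf{145}
(2017), 3233--3247; arXiv:1602.04583.

\bibitem[HK]{HK} J.~Hong and S.-J.~Kang, \emph{Introduction to Quantum
Groups and Crystal Bases}, Grad. Stud. Math. \textbf{42}, Amer. Math.
Soc., 2002.

\bibitem[H]{H} J.~E.~Humphreys, \emph{Introduction to Lie Algebras and
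Representation Theory}, Grad. Texts in Math. \textbf{9}, Springer, 1972.

\bibitem[J]{J} J.~C.~Jantzen, \emph{Lectures on Quantum Groups}, Grad.
Stud. Math. \textbf{6}, Amer. Math. Soc., 1996.

\bibitem[K]{K} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd
ed., Cambridge Univ. Press, 1990.

\bibitem[KMN1]{KMN1} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa,
T.~Nakashima, and A.~Nakayashiki, \emph{Affine crystals and vertex
models}, Internat. J. Modern Phys. A \textbf{7}, Suppl.~1A (1992),
449--484.

\bibitem[KMN2]{KMN2} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa,
T.~Nakashima, and A.~Nakayashiki, \emph{Perfect crystals of quantum
affine Lie algebras}, Duke Math. J. \textbf{68} (1992), 499--607.

\bibitem[Kas]{Kas} M.~Kashiwara, \emph{On level-zero representations of
quantized affine algebras}, Duke Math. J. \textbf{112} (2002), 117--175.

\bibitem[KMPY]{KMPY} M.~Kashiwara, T.~Miwa, J.-U.~H.~Petersen, and
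C.~M.~Yung, \emph{Perfect crystals and $q$-deformed Fock spaces}, Selecta
Math. (N.S.) \textbf{2} (1996), 415--499.

\bibitem[Ko]{Ko} R.~Kodera, \emph{A generalization of adjoint crystals
for the quantized affine algebras of type $A_n^{(1)}$, $C_n^{(1)}$ and
$D_{n+1}^{(2)}$}, arXiv:0802.3964.

\bibitem[La]{La} D.~Laurie, \emph{Young wall realizations of level 1
irreducible highest weight and Fock space crystals of quantum affine
algebras in type E}, arXiv:2311.03905.

\bibitem[L1]{L1} G.~Lusztig, \emph{Quantum groups at roots of 1}, Geom.
Dedicata \textbf{35} (1990), 89--113.

\bibitem[L2]{L2} G.~Lusztig, \emph{The canonical basis of the quantum
adjoint representation}, J. Comb. Algebra \textbf{1} (2017), 45--57.

\end{thebibliography}

\end{document}
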